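\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title[A finite form of a new version of Gordon's identities]{A finite form of Afsharijoo's version of Gordon's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Afsharijoo's version of Gordon's identities to partitions with bounded parts. For all $r\geq 2$, $1\leq i\leq r$ and $L\geq 1$, we define a set of partitions and give an explicit bijection, preserving weight and length, between this set and the Gordon partitions with parts less than $L$. We prove that this set indexes the lexicographic standard monomials of the algebra of polynomial arcs of the fat point $x^r=0$. The two conjectures of Afsharijoo, which are now theorems, are the limiting case $L\to\infty$.
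\end{abstract}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\textbf{2020 Mathematics Subject Classification.} 05A17, 05A19, 12H05, 13C40, 13P10.}}

\section{INTRODUCTION}

A \textit{partition} $\lambda=(\lambda_1\geq\cdots\geq\lambda_m)$ is a finite multiset of positive integers, its \textit{parts}. Its \textit{length} is $\ell(\lambda)=m$ and its \textit{weight} is $|\lambda|=\lambda_1+\cdots+\lambda_m$. Inclusions are inclusions of multisets, and in a union multiplicities are added. For $r\geq 2$ and $1\leq i\leq r$, let $\cB_{r,i}$ be the set of partitions which satisfy $\lambda_j-\lambda_{j+r-1}\geq 2$ for all $j$ and have fewer than $i$ parts equal to $1$.

\begin{theo}[Gordon's identities, \cite{G}]\label{Gordon}
The number of partitions of weight $n$ in $\cB_{r,i}$ is the number of partitions of weight $n$ with no part congruent to $0$ or $\pm i$ modulo $2r+1$.
\end{theo}

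These partitions also occur in commutative algebra. Let $\mathbf k$ be a field of characteristic zero and $S=\mathbf k[x_1,x_2,\dots]$, and write $x_\lambda=x_{\lambda_1}\cdots x_{\lambda_m}$. Let $[x_1^r]$ be the differential ideal generated by $x_1^r$ for the derivation $x_j\mapsto x_{j+1}$. A monomial is \textit{standard} for an ideal if it is not in the leading ideal. It follows from the work of C.~Bruschek, H.~Mourtada and J.~Schepers \cite{BMS} that $\cB_{r,i}$ indexes the standard monomials of $(x_1^i,[x_1^r])$ for the weighted reverse lexicographic order.

Experiments with the weighted lexicographic order led P.~Afsharijoo \cite{Af} to another set $\cC_{r,i}$. It can be described as follows, where $p$ always stands for the smallest part still present. Delete the $p$ smallest parts, and do this $i-1$ times. Then delete the $p-1$ smallest parts, and do this $r-i$ times. The partition belongs to $\cC_{r,i}$ if nothing is left. She conjectured that $\cC_{r,i}$ and $\cB_{r,i}$ are equinumerous in each weight, and proved it for $r=2$ and $r=3$.

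This conjecture was proved for all $r$ by Afsharijoo, J.~Dousse, F.~Jouhet and Mourtada \cite{ADJM}, by means of a $q$-series identity. That identity was later derived combinatorially from Gordon's theorem by Dousse, Jouhet and I.~Konan \cite{DJK}. R.~Ait El Manssour and G.~Pogudin \cite{AP} proved the underlying algebraic conjecture: $\cC_{r,i}$ indexes the lexicographic standard monomials of $(x_1^i,[x_1^r])$.

All these results concern partitions with unbounded parts. Let $\cP_L$ be the set of partitions with all parts less than $L$. The finite sets
$$\cB^L_{r,i}=\cB_{r,i}\cap\cP_L$$
are the basis of S.~O.~Warnaar's polynomial form of Gordon's identities \cite{W}. Their algebraic counterpart is the algebra of polynomial arcs, studied for the reverse lexicographic order by Ait El Manssour and A.-L.~Sattelberger \cite{AS}. However, Afsharijoo's identity becomes false if one merely bounds the parts on both sides (see Example \ref{ex1}). In this paper we find and prove its finite form.

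\begin{defi}\label{main-def}
A partition is \textit{$L$-narrow}, or simply \textit{narrow}, if it is empty or if its largest part plus its length is at most $L$. Given $e\geq 0$, put $\eps_s=1$ for $1\leq s\leq e$ and $\eps_s=0$ for $s>e$. Let $\cC_k$ be the set of partitions $\lambda$ for which there is a chain
$$\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq\Lambda_k=\lambda$$
such that, for $1\leq s\leq k$:
\begin{itemize}
\item[(C1)] every part of $\Lambda_s$ is at least $\ell(\Lambda_s)-\ell(\Lambda_{s-1})+\eps_s$;
\item[(C2)] $\Lambda_s$ is a union of $s$ narrow partitions.
\end{itemize}
For $e=r-i$ we denote $\cC_{r-1}$ by $\cC^L_{r,i}$.
\end{defi}

Condition (C1) alone defines $\cC_{r,i}$, because in passing from $\Lambda_s$ to $\Lambda_{s-1}$ it is then best to delete as many of the smallest parts as possible. Condition (C2) holds automatically when $|\lambda|<L$. Our results are the following.

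\begin{itemize}
\item[1.] In Sections \ref{sec-gordon} to \ref{sec-bij} we prove the finite partition identity.

\begin{theo}\label{thmA}
For all $r\geq2$, $1\leq i\leq r$ and $L\geq 1$ there is an explicit bijection $\cC^L_{r,i}\to\cB^L_{r,i}$ which preserves weight and length. It is the restriction of a permutation of $\cP_L$ that depends only on $L$ and $r-i$.
\end{theo}

\item[2.] In Section \ref{sec-lead} we show that $\cC^L_{r,i}$ is exactly the set produced by the lexicographic order. Let $S_L=\mathbf k[x_1,\dots,x_{L-1}]$. Let $I^L_{r,i}\subset S_L$ be generated by $x_1^i$ and by all the coefficients of $(x_1t+\cdots+x_{L-1}t^{L-1})^r$. (For $L=1$ this is the zero ideal of $\mathbf k$.)

\begin{theo}\label{thmB}
The standard monomials of $I^L_{r,i}$ for the weighted lexicographic order are the $x_\lambda$ with $\lambda\in\cC^L_{r,i}$.
\end{theo}

The same proof gives the reverse lexicographic leading ideal of every power of a Hankel determinantal ideal (Corollary \ref{hankel}).

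\item[3.] In Section \ref{sec-anal} we give the analytic form of these results.
\end{itemize}

In weights less than $L$, Theorem \ref{thmA} is the identity conjectured in \cite{Af} and proved in \cite{ADJM}, and Theorem \ref{thmB} is the description of the standard monomials proved in \cite{AP}. We do not use these two results, so they are recovered as special cases.

\begin{ex}\label{ex1}
Take $r=i=3$ and $L=5$, and consider the partitions in $\cP_5$ of weight $10$ and length $4$. Two of them are in $\cB_{3,3}$, namely $(4,4,1,1)$ and $(4,3,2,1)$. Three of them are in $\cC_{3,3}$, namely
$$(3,3,2,2),\qquad (4,2,2,2),\qquad (3,3,3,1).$$
Each of these three is a union of two narrow partitions. The first two belong to $\cC^5_{3,3}$, with $\Lambda_1=(2,2)$. The third does not, since (C1) forces $\Lambda_1=(3,3,3)$, which is not narrow. So it is not enough to impose (C2) on $\lambda$ alone.

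By \cite{AP}, every member of $\cC_{r,r}$ is a union of $r-1$ members of $\cC_{2,2}$. This also fails for finite $L$: the partition $(4,2,2,2)$ is not a union of two members of $\cC^5_{2,2}$.
\end{ex}

\section{POLYNOMIAL ARCS AND HANKEL MINORS}

After a rescaling of the variables, which does not affect leading monomials, $S_L/I^L_{r,i}$ becomes $S/(x_1^i,[x_1^r],[x_L])$; see \cite{AS}. We study this algebra through its Macaulay inverse system. Products of Hankel minors, and their largest monomials, were used in a similar way by A.~Conca \cite{C}.

We call a polynomial \textit{homogeneous} if all its monomials $x_\lambda$ have the same \textit{bidegree} $(\ell(\lambda),|\lambda|)$. All our spaces are spanned by homogeneous polynomials. In a fixed bidegree, the weighted lexicographic order is given by: $x_\mu>x_\lambda$ if $x_\mu$ has the larger exponent at the smallest index where the exponents differ. Replacing ``smallest'' by ``largest'' defines a second order $>'$. Both orders are compatible with products. If $\mu\neq\lambda$ \textit{dominates} $\lambda$, that is, $\mu_1+\cdots+\mu_a\geq\lambda_1+\cdots+\lambda_a$ for all $a$, then $x_\mu>x_\lambda$ and $x_\mu>'x_\lambda$. Unless we say otherwise, we use $>$.

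For a space $V$, let $\min(V)$ be the set of $\lambda$ such that $x_\lambda$ is the smallest monomial of a nonzero homogeneous element of $V$. Define $\max(V)$ in the same way with largest monomials. In each bidegree, both sets have $\dim V$ elements.

Let $x_j$ act on polynomials as $\partial_j=\partial/\partial x_j$. In each bidegree this gives a perfect pairing for which the monomials are orthogonal. If the largest monomial of one polynomial is the smallest monomial of another, then their pairing is nonzero. For an ideal $I\subset S_L$ generated by homogeneous polynomials, let $I^\perp\subset S_L$ be the space killed by $I$. Counting dimensions, we get
\begin{equation}\label{dual}
\min(I^\perp)=\cP_L\setminus\max(I),\qquad \max(I^\perp)=\cP_L\setminus\min(I).
\end{equation}
In particular $\min(I^\perp)$ indexes the standard monomials of $I$.

Adapting the terminology of \cite{AP}, for $\eps\in\{0,1\}$ we call a partition $\pi$ \textit{$\eps$-fair} if all its parts are at least $\ell(\pi)+\eps$. For such a partition we put
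$$D_\pi=\det\big(x_{\pi_a-a+b}\big)_{1\leq a,b\leq\ell(\pi)},\qquad D_\emptyset=1.$$
We also write $\partial(t)=\sum_{j\geq1}t^j\partial_j$.

\begin{lem}\label{minors}
\begin{itemize}
\item[(a)] The smallest monomial of $D_\pi$ is $x_\pi$, both for $>$ and for $>'$.
\item[(b)] Let $\kappa\in\cP_L$ have parts at least $1+\eps$, any two of which differ by at least $2$. Then there is an $\eps$-fair $\pi$ such that $D_\pi\in S_L$ and the largest monomial of $D_\pi$ is $x_\kappa$.
\item[(c)] We have $\partial(t)^2D_\pi=\partial_1^2D_\pi=0$. If $\pi$ is $1$-fair, then $\partial_1D_\pi=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For a permutation $w\neq\mathrm{id}$, the partial sums of the sequence $(\pi_a-a+w(a))_a$ are at least those of $\pi$, and one of them is larger. So its decreasing rearrangement strictly dominates $\pi$.

(b) Let $n=\ell(\kappa)$ and $\pi_a=\kappa_a+2a-n-1$. This is an $\eps$-fair partition. The antidiagonal of the matrix carries $x_{\kappa_1},\dots,x_{\kappa_n}$, and no index exceeds $\kappa_1$. The smallest index occurs only in the lower left corner. Expanding at this corner and using induction, we see that the largest monomial is the antidiagonal one.

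(c) At the points $(t^j)_{j\geq1}$ and $(1,0,0,\dots)$ the matrix has rank at most $1$. Hence $D_\pi$ is an affine function on every line having one of these two directions. If $\pi$ is $1$-fair, then $x_1$ does not occur in the matrix.
\end{proof}

Fix $e\geq0$. Let $U_s\subset S$ be the span of the products $D_{\pi^1}\cdots D_{\pi^s}$ in which each $\pi^u$ is $\eps_u$-fair, and put $V_s=U_s\cap S_L$. Let $E_{s,d}$ be the ideal of $S$ generated by those of these products which have degree at least $d$.

We will use twice the following fact: $x_a^ux_{a+1}^v$ is the smallest monomial of its bidegree, and it occurs in $(\sum_jx_jt^j)^{u+v}$ with a nonzero coefficient.

\begin{prop}\label{inverse}
Let $s=r-1$ and $e=r-i$. Then $(I^L_{r,i})^\perp=V_s$ and $\max(V_s)=\cB^L_{r,i}$.
\end{prop}

\begin{proof}
Write $I=I^L_{r,i}$. By Lemma \ref{minors}(c) and the Leibniz rule, $\partial(t)^r$ and $\partial_1^i$ kill $U_s$. So $V_s\subseteq I^\perp$.

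If $\lambda\in\cP_L\setminus\cB_{r,i}$, then $x_\lambda$ is divisible by $x_1^i$ or by some $x_a^ux_{a+1}^{r-u}$. Hence $\lambda\in\min(I)$, and \eqref{dual} gives $\max(I^\perp)\subseteq\cB^L_{r,i}$.

If $\lambda\in\cB^L_{r,i}$, distribute the parts $\lambda_j$ into $s$ partitions according to $j$ modulo $s$. In each of them the parts differ by at least $2$, and at least $e$ of them have no part $1$. By Lemma \ref{minors}(b), $\lambda\in\max(V_s)$. Therefore all the inclusions are equalities.
\end{proof}

\begin{lem}\label{pairs}
Let $e\leq s$ and $\lambda\in\max(E_{s,d})$. Let $f_a$ be the multiplicity of $a\geq 1$ in $\lambda$, and put $f_0=e$. Then the sum of $f$ over any $j$ disjoint pairs $\{a,a+1\}$, $a\geq0$, is at most $js+\ell(\lambda)-d$.
\end{lem}

\begin{proof}
Let $F\in E_{s,d}$ be homogeneous with largest monomial $x_\lambda$. To a pair with $a\geq1$ attach the operator $\partial(t_a)^{f_a+f_{a+1}}$, where $t_a$ is a new variable. To the pair $\{0,1\}$, if it is used, attach $\partial_1^{f_1}$. Let $\mathcal D$ be the product of these operators and let $w$ be its order. Some coefficient of $\mathcal D$, multiplied by a monomial, has smallest monomial $x_\lambda$. Hence $\mathcal DF\neq0$.

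By Lemma \ref{minors}(c), $D_\pi$ is killed by every product of more than $j$ factors taken from our $j$ derivations. If $\partial_1$ is one of these derivations and $\pi$ is $1$-fair, then $j$ factors are enough. So the Leibniz rule gives $w\leq js+\ell(\lambda)-d$ when $\{0,1\}$ is not used, and $w+e\leq js+\ell(\lambda)-d$ when it is used.
\end{proof}

\section{GORDON PARTITIONS AND RIGGED SHAPES}\label{sec-gordon}

Our bijection passes through the following variant of the rigged configurations of \cite{KR}. The integers $L\geq1$ and $e\geq0$ are fixed.

\begin{defi}
A \textit{shape} is a partition $c=(c_1,\dots,c_k)$ with $k\geq e$ parts. We put $c_s=0$ for $s>k$, and
$$m_s=\sum_{u=1}^s(c_u-\eps_u),\qquad P_s=\sum_{u=1}^s(L+\eps_u-2c_u).$$
A \textit{rigging} of $c$ is a list $\rho=(\rho^1,\dots,\rho^k)$, where $\rho^s$ is a multiset of $c_s-c_{s+1}$ integers from $[0,P_s]$, such that:
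\begin{itemize}
\item[(Z)] if $e\geq1$, then at least one of $\rho^e,\dots,\rho^k$ contains $0$.
\end{itemize}
The \textit{rigged shape} $(c,\rho)$ has \textit{length} $m_k$ and \textit{weight} $\sum_sc_s(c_s-\eps_s)+\sum_s|\rho^s|$.
\end{defi}

The next lemma is essentially the decomposition of K.~O'Hara \cite{O} and the particle motion of Warnaar \cite{W}. We give a proof because we need properties (b) and (c).

\begin{lem}\label{ohara}
Let $L\geq0$. There is a bijection between the sequences $f=(f_0,\dots,f_{L-1})$ of nonnegative integers and the pairs $(c,\tau)$ of the following kind: $c$ is a partition, and $\tau^s$ is a multiset of $c_s-c_{s+1}$ integers from $[0,Q_s]$, where $Q_s=\sum_{u\leq s}(L+1-2c_u)$. If $f$ is extended by zeros, then:
\begin{itemize}
\item[(a)] $\ell(c)=\max_a(f_a+f_{a+1})$, $|c|=\sum f_a$ and $\sum af_a=\sum c_s(c_s-1)+\sum|\tau^s|$;
\item[(b)] $f_0$ is the largest of $0$ and the numbers $s-v$ with $v\in\tau^s$;
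\item[(c)] for each $s\geq0$ there are $j=c_{s+1}$ disjoint pairs $\{a,a+1\}$, $a\geq 0$, over which $f$ has sum $js+\sum_{u>s}c_u$.
\end{itemize}
\end{lem}

\begin{proof}
The zero sequence corresponds to $c=\emptyset$. Fix $k\geq1$. For a sequence with $f_a+f_{a+1}\leq k$ for all $a$, put $y_a=\sum_{b=0}^a(k-f_{b-1}-f_b)$. Then
$$0=y_{-1}\leq y_0\leq\cdots\leq y_{L-1}\leq y_L=Q:=k(L+1)-2\textstyle\sum f_a,$$
and the multiset $Y=\{y_0,\dots,y_{L-1}\}$ determines $f$.

A repetition $y_a=y_{a+1}=v$ in $Y$ means that $f_a+f_{a+1}=k$. Deleting these two entries of $f$ gives a sequence $\bar f$ whose adjacent sums are at most $k$. It has the same $Q$ and the multiset $Y\setminus\{v,v\}$, and
\begin{equation}\label{wt}
\textstyle\sum af_a=\sum a\bar f_a+2\sum\bar f_a+v.
\end{equation}
This can be reversed for every $\bar f$ and every $v\in[0,Q]$: choose $a$ with $\bar y_{a-1}\leq v\leq\bar y_a$, and insert the entries $u,k-u$ before $\bar f_a$, where $u=\bar f_a+\bar y_a-v$.

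Now let $k=\max(f_a+f_{a+1})$. Delete pairs until $Y$ has no repetition, and let $\tau^k$ record the values $v$. The remaining sequence has adjacent sums less than $k$, unless it is the one-term sequence $(k)$. In that exceptional case $f=(k,0,k,\dots,0,k)$ and $Q=0$; we then also delete the last entry, paired with $f_L=0$, and record one more $0$.

Let $d$ be the number of recorded values. By induction on $k$, the remaining sequence gives a partition $\bar c$ with fewer than $k$ parts, and multisets $\tau^s$ for $s<k$. Put $c_s=\bar c_s+d$ for $s\leq k$. Then $Q_k=Q$, and the $Q_s$ are the same for $(L,c)$ and for $(L-2d,\bar c)$. Conversely, for a pair $(c,\tau)$ with $\ell(c)=k$, the inequality $Q_k\geq0$ gives $2c_k\leq L+1$, with equality only in the exceptional case. So we have a bijection.

Property (a) follows from \eqref{wt}. Since $f_0=k-\min Y$, the entry $f_0$ is the larger of $k-\min\tau^k$ and the first entry of the remaining sequence. This gives (b). Finally, the entries removed by the first $j=c_{s+1}$ deletions have sum $js+\sum_{u>s}c_u$. Their original indices form intervals of even cardinality, which gives (c).
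\end{proof}

As in \cite{DJK}, we encode the condition on the parts equal to $1$ by an extra multiplicity $f_0$.

\begin{prop}\label{Phi}
There is a bijection $\Phi$ from $\cP_L$ onto the set of rigged shapes which preserves length and weight. If $s\geq\max(e,1)$ and $\Phi(\lambda)=(c,\rho)$, then:
\begin{itemize}
\item[(a)] $\lambda\in\cB^L_{s+1,s+1-e}$ if and only if $c$ has at most $s$ parts;
\item[(b)] if $\lambda\in\max(E_{s,d})$, then $m_s\geq d$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{ohara} to $(e,f_1,\dots,f_{L-1})$, where the $f_a$ are the multiplicities in $\lambda$. Obtain $\rho^s$ by subtracting $\max(s-e,0)=Q_s-P_s$ from each entry of $\tau^s$. By Lemma \ref{ohara}(b), the condition $f_0=e$ says exactly that the resulting entries are nonnegative and satisfy (Z). Lemma \ref{ohara}(a) gives the length, the weight and (a). For (b), Lemmas \ref{ohara}(c) and \ref{pairs} give $\ell(\lambda)-m_s=\sum_{u>s}c_u\leq\ell(\lambda)-d$.
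\end{proof}

\section{THE HEADS AND THE SHAPE OF A PARTITION}

We now attach a shape to a partition in a second way, adapted to Definition \ref{main-def}. In the first two lemmas $\lambda$ is any finite multiset of integers less than $L$, not necessarily positive; narrowness is defined as before. A \textit{segment} of $\lambda$ is a set of parts in consecutive positions when the parts are sorted.

\begin{defi}
Let $h_1$ be the largest part of $\lambda$. The first \textit{block} of $\lambda$ consists of its $L-h_1$ largest parts, or of all its parts if there are fewer. The next blocks are obtained by repeating this on what remains. The part in the highest position of the $s$-th block is its \textit{head} $h_s$. We denote the number of blocks by $b(\lambda)$.

If $b(\lambda)=k\geq 1$ and the last block has $p$ parts, the \textit{slack} of $\lambda$ is
$$\sigma_k(\lambda)=L-h_k-p=\sum_{s=1}^k(L-h_s)-\ell(\lambda)\geq0.$$
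We put $\sigma_k(\lambda)=+\infty$ if $b(\lambda)<k$, and $\sigma_k(\lambda)=-\infty$ if $b(\lambda)>k$.

Finally, $\varphi_s(v)$ is the largest length of a submultiset of $\lambda$ which has all parts at least $v$ and is a union of $s$ narrow multisets.
\end{defi}

Under the reflection $j\mapsto L-j$, the heads become the ``new parts'' of \cite{Af} for $i=r$. Note that a union of $s$ narrow multisets remains one when parts are deleted or lowered. In particular $\varphi_s(v)$ is attained by the lowest parts among those which are at least $v$.

\begin{lem}\label{greedy}
\begin{itemize}
\item[(a)] $\lambda$ is a union of $s$ narrow multisets if and only if $b(\lambda)\leq s$.
\item[(b)] For fixed $v$, the function $s\mapsto\varphi_s(v)$ is concave.
\end{itemize}
\end{lem}

\begin{proof}
(a) The blocks are narrow. Conversely, let $\lambda$ be a union of $s$ narrow multisets. The one containing $h_1$ has at most $L-h_1$ parts. So what remains of $\lambda$ after its first block is removed can be obtained from the union of the other $s-1$ by deleting and lowering parts. We conclude by induction.

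(b) Discard the parts less than $v$, and write the others as $y_1\leq\cdots\leq y_m$. The map
$$\beta(j)=j+y_j-L$$
is strictly increasing, and $\beta(j)<j$. Define the \textit{depth} of a position $j$ as the least $s$ for which the iterate $\beta^s(j)$ is at most $0$. This is the number of blocks of $(y_1,\dots,y_j)$. By (a), $\varphi_s(v)$ is the number of positions of depth at most $s$. For $s\geq1$, the map $\beta$ sends the positions of depth $s+1$ injectively to those of depth $s$. This proves (b).
\end{proof}

Let $\bar\lambda$ be obtained from $\lambda$ by deleting the heads and subtracting $1$ from all other parts. Everything attached to $\bar\lambda$, such as $\bar\varphi_s$ and $\sigma_k(\bar\lambda)$, is computed with $L-2$ in place of $L$. This operation was suggested by the correspondence between bounded partitions and affine permutations \cite{BB}, which we will not need.

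\begin{lem}\label{heads}
Let $k\geq1$ and $\sigma\geq0$. The map $\lambda\mapsto\bar\lambda$ is a bijection from the multisets of integers less than $L$ with $\sigma_k(\lambda)=\sigma$ onto the multisets of integers less than $L-2$ with $\sigma_k(\bar\lambda)\geq\sigma$. It satisfies
\begin{align}
|\lambda|&=|\bar\lambda|+k(L-1)-\sigma,\label{heads-wt}\\
\bar\varphi_s(v-1)&=\varphi_s(v)-\min(s,T(v)),\label{heads-phi}
\end{align}
where $T(v)$ is the number of heads of $\lambda$ which are at least $v$.
\end{lem}

\begin{proof}
Let $\nu=(z_1\leq z_2\leq\cdots)$ have parts less than $L-2$. By Lemma \ref{greedy}(a), we have $\sigma_k(\nu)\geq\sigma$ if and only if $\nu$ can be cut into $k$ possibly empty segments, of which the lowest is $(L-2-\sigma)$-narrow and the others are $(L-2)$-narrow. If $\sigma_k(\lambda)=\sigma$, then the blocks of $\lambda$ give such a cutting of $\bar\lambda$.

Conversely, let $\nu$ have such a cutting. If the last block of a preimage has $a+1$ parts, then its head is $h=L-\sigma-a-1$. We must have $z_a+1\leq h\leq z_{a+1}+1$, that is,
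$$z_a+a\leq L-2-\sigma<z_{a+1}+a+1,$$
where an inequality involving a missing part is omitted. So $z_1,\dots,z_a$ must be the longest $(L-2-\sigma)$-narrow initial segment of $\nu$. In the same way, each of the other $k-1$ blocks must come from the longest $(L-2)$-narrow initial segment of what is left. If that segment has $a'$ parts, the head is $L-a'-1$. So there is at most one preimage.

These $k$ longest segments exhaust $\nu$, since the first $u$ of them cover the $u$ lowest segments of the given cutting for every $u$. Add $1$ to their parts and insert the heads. Each head is at least the other parts of its block, and at most the non-head parts of the higher blocks. A higher block with no non-head part has head $L-1$. So the resulting list is sorted, has the prescribed blocks, and is a preimage.

Formula \eqref{heads-wt} follows from $\sum h_s=kL-\ell(\lambda)-\sigma$.

To prove \eqref{heads-phi}, discard the parts less than $v$ and use the map $\beta$ from the previous proof. Let $j_1<\cdots<j_T$ be the positions of the heads. Then $\beta(j_1)\leq0$ and $\beta(j_u)=j_{u-1}$ for $u\geq2$, so $j_u$ has depth $u$. Let $j$ be a non-head position with $u$ heads below it. It becomes position $j-u$ of $\bar\lambda$, and
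$$\bar\beta(j-u)=\beta(j)-(u-1).$$
If $u=0$, then $\beta(j)<0$ and so $\bar\beta(j)\leq0$. If $u=1$, then $\bar\beta(j-1)=\beta(j)<j_1$. If $u\geq2$, then $j_{u-1}<\beta(j)<j_u$. In each case, either both values are at most $0$, or $\beta(j)$ is a non-head position which becomes position $\bar\beta(j-u)$. Hence non-head positions keep their depth. Exactly $\min(s,T)$ heads have depth at most $s$, and \eqref{heads-phi} follows.
\end{proof}

\begin{defi}
Let $\lambda\in\cP_L$. Put $m_0=0$. For $s\geq1$, let $c_s$ be the largest integer $v\geq0$ such that $\varphi_s(v)\geq m_{s-1}+v-\eps_s$, and put $m_s=m_{s-1}+c_s-\eps_s$. We call $(c_1,c_2,\dots)$ the \textit{shape of $\lambda$}, and we write $m_s(\lambda)$ for $m_s$.
\end{defi}

For $e=0$ and $L>|\lambda|$, the $c_s$ are the sides of the successive Durfee squares of G.~E.~Andrews \cite{An}. In general $\varphi_s(1)\geq m_{s-1}$, so $c_s\geq\eps_s$. Since $\varphi_s(v)$ is nonincreasing in $v$, the shape is characterized by the inequalities
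\begin{equation}\label{shape}
\varphi_s(c_s)\geq m_s\geq\varphi_s(c_s+1).
\end{equation}

\begin{lem}\label{greene}
Let $\lambda\in\cP_L$.
\begin{itemize}
\item[(a)] The sequence $(c_s)$ is nonincreasing and has a finite number $k\geq e$ of nonzero terms. We have $\ell(\lambda)=m_k$ and
\begin{equation}\label{adm}
2c_s\leq L+\eps_s\quad\text{for all }s.
\end{equation}
\item[(b)] $m_s$ is the largest length of a subpartition of $\lambda$ belonging to $\cC_s$. In particular, for $s\geq e$ we have $\lambda\in\cC_s$ if and only if $k\leq s$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $c_1\geq\cdots\geq c_{s-1}$. Put $v=c_{s-1}+1$, and let $j<s-1$ be the number of these terms which are at least $v$. By \eqref{shape},
$$\varphi_j(v)\geq m_j,\qquad \varphi_{s-1}(v)\leq m_{s-1}\leq m_j+(s-1-j)(v-1-\eps_s).$$
Concavity gives $\varphi_s(v)\leq\varphi_{s-1}(v)+v-1-\eps_s<m_{s-1}+v-\eps_s$. So $c_s\leq c_{s-1}$.

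Since $m_s\leq\ell(\lambda)$ and $c_s\geq\eps_s$, the number $k$ is finite and at least $e$. From $c_{k+1}=0$ we get $\varphi_{k+1}(1)\leq m_k\leq\varphi_k(1)$. A single part is narrow, so this forces $\ell(\lambda)=m_k$.

If $m_s=0$, then $c_s=\eps_s$ and \eqref{adm} is clear. Otherwise
$$sc_s-\min(s,e)\leq m_s\leq\varphi_s(c_s)\leq s(L-c_s),$$
which gives \eqref{adm}.

(b) Consider a chain of subpartitions of $\lambda$ satisfying (C1) and (C2). If $\ell(\Lambda_{s-1})\leq m_{s-1}$ and $\ell(\Lambda_s)>m_s$, then by (C1) all parts of $\Lambda_s$ exceed $c_s$. This contradicts \eqref{shape}. So $\ell(\Lambda_s)\leq m_s$ for all $s$.

Conversely, we construct nested segments $\Lambda_s$ of length $m_s$, with parts at least $c_s$, which satisfy (C2). They then satisfy (C1) as well. Let $X_s$ be the segment of the $m_s$ lowest parts among those which are at least $c_s$. It is a union of $s$ narrow partitions. If $\Lambda_{s-1}\subseteq X_s$, take $\Lambda_s=X_s$; in particular $\Lambda_1=X_1$.

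Otherwise, more than $m_s-m_{s-1}$ parts which are at least $c_s$ lie below $\Lambda_{s-1}$, and we adjoin the nearest $m_s-m_{s-1}$ of them. This case requires $c_1\geq2$, since for $c_1\leq1$ all the $X_s$ are initial segments. So $X_1$ is not empty, and the parts below it are at most $c_1-1$. We have adjoined at most $c_1$ such parts, and $2c_1-1\leq L$ by \eqref{adm}. So they form a narrow partition, and (C2) holds.
\end{proof}

\section{A NEW VERSION OF GORDON'S IDENTITIES FOR BOUNDED PARTS}\label{sec-bij}

For a shape $c$ with $k$ parts, let $\cX_L(c)$ be the set of partitions in $\cP_L$ of shape $c$. Thus $\lambda\in\cX_L(c)$ if and only if $\ell(\lambda)=m_k$ and \eqref{shape} holds for $s\leq k$. Such a partition has at most $k$ blocks, and its parts are at least $c_k$.

In the next two lemmas, $c$ is a shape satisfying \eqref{adm}, with $k\geq2$ and $k>e$. Then $\eps_k=0$, and by \eqref{adm}
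$$\sigma^*:=L-c_{k-1}-c_k\geq0.$$
We split $\cX_L(c)$ by comparing the slack with $\sigma^*$.

\begin{lem}\label{large}
The partitions $\lambda\in\cX_L(c)$ with $\sigma_k(\lambda)\geq\sigma^*$ are exactly the unions $\mu\cup\pi$, where $\mu\in\cX_L(c_1,\dots,c_{k-1})$ and $\pi$ has $c_k$ parts, all in $[c_k,c_{k-1}]$. The pair $(\mu,\pi)$ is determined by $\lambda$.
\end{lem}

\begin{proof}
Let $\lambda=\mu\cup\pi$ be such a union. Then $\pi$ consists of the $c_k$ smallest parts of $\lambda$, which gives uniqueness. For $s<k$, adding $\pi$ does not change $\varphi_s(c_s+1)$ and does not decrease $\varphi_s(c_s)$. So \eqref{shape} holds for $s<k$. It holds for $s=k$ because $\pi$ is narrow. The first $k-1$ blocks of $\lambda$ cover $\mu$, so the $k$-th block, if there is one, lies in $\pi$. Hence $\sigma_k(\lambda)\geq\sigma^*$.

Conversely, let $\lambda\in\cX_L(c)$ with $\sigma_k(\lambda)\geq\sigma^*$. Let $\mu$ consist of its $m_{k-1}$ largest parts and $\pi$ of the other $c_k$ parts. By \eqref{shape}, the parts of $\mu$ are at least $c_{k-1}$. Let $p\geq0$ be the number of parts in the $k$-th block.
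\begin{itemize}
\item If $p>c_k$, then $h_k\geq c_{k-1}$ and the slack is less than $\sigma^*$. So this case does not occur, and $b(\mu)\leq k-1$.
\item If $p=c_k$, then $\max\pi=h_k$, and the bound on the slack gives $h_k\leq c_{k-1}$.
\item If $p<c_k$, then the first $k-1$ blocks cover $\mu$ and $\max\pi$. Since $\varphi_{k-1}(c_{k-1}+1)\leq m_{k-1}$, we again get $\max\pi\leq c_{k-1}$.
\end{itemize}

It remains to check \eqref{shape} for $\mu$ and $s<k$. For $v>c_{k-1}$, the numbers $\varphi_s(v)$ are the same for $\mu$ and $\lambda$. So we only need $\varphi^\mu_s(c_{k-1})\geq m_s$ for $j<s\leq k-1$, where $j$ is the number of parts of $c$ exceeding $c_{k-1}$. This inequality holds for $s=j$ and for $s=k-1$. On $[j,k-1]$ its left side is concave in $s$. Its right side is convex, because its increments are $c_{k-1}-\eps_s$. So it holds on the whole interval.
\end{proof}

\begin{lem}\label{small}
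Let $0\leq\sigma<\sigma^*$.
\begin{itemize}
\item[(a)] If $e\geq1$ and $c_e=1$, then no $\lambda\in\cX_L(c)$ has $\sigma_k(\lambda)=\sigma$.
\item[(b)] Otherwise $\bar c=(c_1-1,\dots,c_k-1)$, with zeros omitted, is a shape, and $\lambda\mapsto\bar\lambda$ is a bijection
$$\{\lambda\in\cX_L(c):\sigma_k(\lambda)=\sigma\}\longrightarrow\{\nu\in\cX_{L-2}(\bar c):\sigma_k(\nu)\geq\sigma\}.$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $\ell(\lambda)=m_{e-1}+k-e$. So $\lambda$ is a union of $e-1$ narrow partitions and $k-e$ single parts, and $b(\lambda)<k$.

(b) Let $\lambda$ be a multiset of integers less than $L$ with $\sigma_k(\lambda)=\sigma$ and $\ell(\lambda)=m_k$. By Lemma \ref{heads}, it is enough to show that $\lambda\in\cX_L(c)$ if and only if $\bar\lambda\in\cX_{L-2}(\bar c)$. For $\bar\lambda$ and $s\leq k$, the inequalities \eqref{shape} read
\begin{equation}\label{shapebar}
\bar\varphi_s(c_s-1)\geq m_s-s\geq\bar\varphi_s(c_s).
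\end{equation}
By \eqref{adm} we have $L-c_s\geq c_u-\eps_u$ for all $u$, and therefore
\begin{equation}\label{room}
m_s+(k-s)(L-c_s)\geq m_k.
\end{equation}

Suppose first that $\lambda\in\cX_L(c)$. The left inequality in \eqref{shapebar} follows from \eqref{heads-phi}. So does the right one if $T:=T(c_s+1)\geq s$. Assume that $T<s$ and that the right inequality fails. Then $\lambda$ has more than $m_s-s+T$ parts exceeding $c_s$, and they all lie in the first $T$ blocks. Blocks are nonempty, so the first $s-1$ blocks contain at least $m_s$ parts. The blocks numbered $s,\dots,k-1$ have heads at most $c_s$, so each has at least $L-c_s$ parts. By \eqref{room} the first $k-1$ blocks cover $\lambda$, which contradicts $b(\lambda)=k$. So \eqref{shapebar} holds.

We must also check that the parts of $\bar\lambda$ are positive. Let $j$ be the number of parts of $\bar c$, so that $\ell(\bar\lambda)=m_k-k=m_j-j$. If $j=0$, then $\bar\lambda$ is empty. If $j\geq 1$, then \eqref{shapebar} for $s=j$ shows that all its parts are at least $c_j-1\geq1$. Hence $\bar\lambda\in\cX_{L-2}(\bar c)$.

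Suppose now that $\bar\lambda\in\cX_{L-2}(\bar c)$. The right inequality in \eqref{shape} follows from \eqref{heads-phi}. We claim that $h_s\geq c_s$ for all $s\leq k$. If $h_s<c_s$, then $T:=T(c_s)<s$. By \eqref{heads-phi} and \eqref{shapebar}, at least $m_s-s+T$ parts of $\lambda$ are at least $c_s$, and they lie in the first $T$ blocks. So the first $s-1$ blocks contain at least $m_s-1$ parts. There are two cases.
\begin{itemize}
\item If $s<k$, each of the blocks numbered $s,\dots,k-1$ has at least $L-c_s+1$ parts. Then \eqref{room} again contradicts $b(\lambda)=k$.
\item If $s=k$, the last block has a single part. Then $\sigma=L-h_k-1\geq L-c_k>\sigma^*$, which is also a contradiction.
\end{itemize}
This proves the claim. Now $T(c_s)\geq s$, and \eqref{heads-phi} gives the left inequality in \eqref{shape}. For $s=k$ this shows that all parts of $\lambda$ are at least $c_k\geq1$. Hence $\lambda\in\cX_L(c)$.
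\end{proof}

\begin{prop}\label{Psi}
For every shape $c$ there is a bijection $\Psi$ from $\cX_L(c)$ onto the set of rigged shapes $(c,\rho)$ which preserves length and weight.
\end{prop}

\begin{proof}
Suppose that $2c_s>L+\eps_s$ for some $s$. Then $\cX_L(c)$ is empty by Lemma \ref{greene}. There is no rigging either, because $P_j<0$ for the last $j$ with $c_j=c_s$. So we may assume \eqref{adm}, and then all $P_s$ are nonnegative.

We argue by induction on $|c|$, for all $L$ and $e$ at once. Let $k$ be the number of parts of $c$. When $k\geq2$ and $k>e$, we prove in addition that
\begin{equation}\label{extra}
\sigma_k(\lambda)\geq\sigma\iff\max\rho^k\leq P_k-\sigma\qquad(0\leq\sigma\leq\sigma^*).
\end{equation}

\textit{Initial cases.} If $c$ consists of $e\geq 0$ parts equal to $1$, then both sets have one element, of weight $0$. If $e=0$ and $k=1$, then $\cX_L(c)$ consists of the partitions with $c_1$ parts in $[c_1,L-c_1]$. We obtain $\rho^1$ by subtracting $c_1$ from each part.

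\textit{The remaining shapes with $k=e$.} Let $j$ be the last index with $c_j\geq2$. Then $m_j=m_k$, so the parts of any $\lambda\in\cX_L(c)$ are at least $2$. Replace $(L,e,c)$ by $(L-1,0,(c_1-1,\dots,c_k-1))$. By \eqref{shape}, subtracting $1$ from every part is a bijection between the two sets of partitions. The $P_s$ with $s\leq k$ do not change, so deleting one $0$ from $\rho^k$ is a bijection between the two sets of riggings. Both weights decrease by $m_k$, and the induction hypothesis applies.

From now on $k\geq2$ and $k>e$. Note that
$$P_k-\sigma^*=P_{k-1}+c_{k-1}-c_k\geq0.$$

\textit{Slack at least $\sigma^*$.} Write $\lambda=\mu\cup\pi$ as in Lemma \ref{large}. By induction, $\mu$ corresponds to a rigging $(\rho^1,\dots,\rho^{k-2},\alpha)$, where $\alpha$ has $c_{k-1}$ entries in $[0,P_{k-1}]$. Subtracting $c_k$ from the parts of $\pi$ gives a multiset $\gamma$ of $c_k$ integers from $[0,c_{k-1}-c_k]$.

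The pairs $(\alpha,\gamma)$ correspond bijectively to the words with $P_{k-1}$ letters $\mathsf a$, $c_{k-1}-c_k$ letters $\mathsf b$ and $c_k$ letters $\mathsf c$. Here $\alpha$ lists the number of $\mathsf a$'s before each $\mathsf b$ or $\mathsf c$, and $\gamma$ lists the number of $\mathsf b$'s before each $\mathsf c$. We read the same word in another way. Let $\rho^{k-1}$ list the number of $\mathsf a$'s before each $\mathsf b$, and let $\rho^k$ list the number of $\mathsf a$'s and $\mathsf b$'s before each $\mathsf c$.

This produces each pair $(\rho^{k-1},\rho^k)$ with entries in $[0,P_{k-1}]$ and $[0,P_k-\sigma^*]$ exactly once, and $|\alpha|+|\gamma|=|\rho^{k-1}|+|\rho^k|$. Moreover $\alpha$ contains $0$ if and only if the word does not begin with $\mathsf a$, that is, if and only if $\rho^{k-1}$ or $\rho^k$ contains $0$. Since $k-1\geq e$, condition (Z) is preserved. We obtain a weight-preserving bijection onto the riggings with $\max\rho^k\leq P_k-\sigma^*$.

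\textit{Slack equal to $\sigma<\sigma^*$.} We match these partitions with the riggings in which $\max\rho^k=P_k-\sigma$; this number is positive. If $e\geq1$ and $c_e=1$, then (Z) forces $\rho^k=\{0\}$, and by Lemma \ref{small}(a) both sets are empty.

Otherwise use Lemma \ref{small}(b). The numbers $P_1,\dots,P_k$ are the same for $(L,c)$ and for $(L-2,\bar c)$. We claim that $\Psi$ matches the $\nu\in\cX_{L-2}(\bar c)$ such that $\sigma_k(\nu)\geq\sigma$ with the riggings $\bar\rho$ in which no entry of $\bar\rho^k$ exceeds $P_k-\sigma$. If $c_k\geq2$, this is \eqref{extra} for $\bar c$, which has the same $\sigma^*$. If $c_k=1$, then $b(\nu)<k$ and $\bar\rho^k$ is empty, so both conditions always hold.

Now adjoin the entry $P_k-\sigma$ to $\bar\rho^k$. It is positive, so (Z) is not affected. The weight of the rigged shape increases by
$$\sum_{s=1}^k(2c_s-1-\eps_s)+P_k-\sigma=k(L-1)-\sigma,$$
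in agreement with \eqref{heads-wt}.

The last two cases together define $\Psi$ on $\cX_L(c)$, and \eqref{extra} holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $e=r-i$. By Propositions \ref{Phi} and \ref{Psi}, the map $\Phi^{-1}\circ\Psi$ is a permutation of $\cP_L$ which preserves length and weight. By Lemma \ref{greene}(b) and Proposition \ref{Phi}(a), both $\Psi(\cC^L_{r,i})$ and $\Phi(\cB^L_{r,i})$ consist of the rigged shapes $(c,\rho)$ in which $c$ has at most $r-1$ parts.
\end{proof}

\section{THE LEXICOGRAPHIC LEADING IDEAL}\label{sec-lead}

By \eqref{dual} and Proposition \ref{inverse}, we have to determine $\min(V_s)$. The smallest monomials of products of minors in $S_L$ are not enough for this.

\begin{ex}
For $L=5$, $e=0$ and $s=2$, the partition $(4,2,2,2)$ of Example \ref{ex1} comes from a cancellation:
$$D_{(3,2)}^2-D_{(2,2)}D_{(3,3)}=x_2^3x_4+x_1x_3^3-3x_1x_2x_3x_4+x_1^2x_4^2.$$
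\end{ex}

We avoid computing such cancellations by treating the spaces $V_s$ and the ideals $E_{s,d}$ together. Note that $U_s$, $E_{s,d}$, $\cC_s$ and $m_s(\lambda)$ do not change if $e$ is replaced by $\min(e,s)$.

\begin{lem}\label{two}
Let $s\geq1$, and let $F\in V_s$ be nonzero and homogeneous, with smallest monomial $x_\lambda\neq1$. Let $p$ be the smallest part of $\lambda$. Then:
\begin{itemize}
\item[(a)] $F\in E_{s-1,d}$ for $d=\ell(\lambda)-p+\eps_s$;
\item[(b)] $\lambda$ is a union of $s$ narrow partitions.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $e\leq s$. Put $r=s+1$ and $i=r-e$. For each $\mu\in\cC_{r,i}$ choose a chain satisfying (C1). The differences $\pi^u=\Lambda_u\setminus\Lambda_{u-1}$ are $\eps_u$-fair, so
$$G_\mu=D_{\pi^1}\cdots D_{\pi^s}\in U_s.$$
By Lemma \ref{minors}(a), the smallest monomial of $G_\mu$ is $x_\mu$ for both orders. So the $G_\mu$ are linearly independent. Apply Proposition \ref{inverse} and Theorem \ref{thmA} with a bound larger than the weight under consideration. They show that in each bidegree the number of $G_\mu$ is the dimension of $U_s$. So the $G_\mu$ form a basis of $U_s$.

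(a) Expand $F$ in this basis. Every $\mu$ which occurs satisfies $x_\mu\geq x_\lambda$, and so it has a part which is at most $p$. By (C1), $\ell(\pi^s)\leq p-\eps_s$. Hence the first $s-1$ factors of $G_\mu$ have total degree at least $d$.

(b) The substitution $x_j\mapsto x_{L-j}$ preserves the pairing and the ideal $I^L_{r,r}\subseteq I^L_{r,i}$, and it exchanges $>$ and $>'$. So the image $F^*$ of $F$ lies in $(I^L_{r,r})^\perp$. Its smallest monomial for $>'$ is $x_{\lambda^*}$, where $\lambda^*$ has parts $L-\lambda_a$. Expanding $F^*$ in the basis $(G_\mu)$ for $e=0$, we find that $\lambda^*\in\cC_{r,r}$. So $\lambda^*$ is a union of $s$ partitions which are $0$-fair. Their reflections are narrow.
\end{proof}

\begin{theo}\label{all}
For all $L\geq1$, $e\geq0$, $s\geq0$ and every integer $d$, we have
$$\min(V_s)=\cC_s,\qquad \min(E_{s,d}\cap S_L)=\{\lambda\in\cP_L: m_s(\lambda)\geq d\}.$$
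\end{theo}

\begin{proof}
We use induction on $s$. Both equalities are clear for $s=0$. Let $s\geq1$; we may assume $e\leq s$.

Let $\lambda\in\min(V_s)$ be nonempty, with smallest part $p$. By Lemma \ref{two}(a) and the second equality for $s-1$, we have $m_{s-1}(\lambda)\geq\ell(\lambda)-p+\eps_s$. By Lemma \ref{greene}(b), $\lambda$ contains some $\Lambda_{s-1}\in\cC_{s-1}$ with
$$p\geq\ell(\lambda)-\ell(\Lambda_{s-1})+\eps_s.$$
This is (C1) for $\Lambda_s=\lambda$, and Lemma \ref{two}(b) gives (C2). So $\min(V_s)\subseteq\cC_s$. By Proposition \ref{inverse} and Theorem \ref{thmA}, these two sets have the same number of elements in each bidegree. So they are equal.

Now let $m_s(\lambda)\geq d$. By Lemma \ref{greene}(b), $\lambda$ contains some $\mu\in\cC_s$ of length at least $d$. We have just shown that $x_\mu$ is the smallest monomial of an element of $V_s$. Multiplying this element by $x_\lambda/x_\mu$ gives $\lambda\in\min(E_{s,d}\cap S_L)$.

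For the other inclusion, fix a bidegree. By Proposition \ref{Phi}(b), the dimension of $E_{s,d}\cap S_L$ is at most the number of rigged shapes with $m_s\geq d$. By Proposition \ref{Psi}, this is the number of $\lambda\in\cP_L$ with $m_s(\lambda)\geq d$. So the second equality holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $s=r-1$ and $e=r-i$. By \eqref{dual} and Proposition \ref{inverse}, the standard monomials are indexed by $\min(V_s)$. By Theorem \ref{all}, this set is $\cC^L_{r,i}$.
\end{proof}

Conca \cite{C} described the leading ideals of the powers of Hankel determinantal ideals for diagonal monomial orders. Theorem \ref{all} gives them for the reverse lexicographic order.

\begin{cor}\label{hankel}
Let $1\leq p\leq L/2$ and $s\geq1$. Let $H_p\subset S_L$ be the ideal of maximal minors of the Hankel matrix $(x_{a+b-1})$ with $L-p$ rows and $p$ columns. For the degree reverse lexicographic order in which $x_{L-1},\dots,x_1$ is the decreasing list of variables, the leading ideal of $H_p^s$ is generated by the $x_\lambda$ with $\lambda\in\cC^L_{s+1,s+1}$ and $\ell(\lambda)=sp$.
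\end{cor}

\begin{proof}
In each bidegree this order is the opposite of $>$, so we have to find $\min(H_p^s)$. Take $e=0$. Up to sign, the maximal minors are the $D_\pi$ where $\pi$ has $p$ parts in $[p,L-p]$. Hence $H_p^s\subseteq E_{s,sp}\cap S_L$. In degree $sp$, the basis of $V_s$ constructed in the proof of Proposition \ref{inverse} consists of products of $s$ maximal minors. So $H_p^s$ contains this part of $V_s$.

By Theorem \ref{all}, the set $\min(H_p^s)$ therefore contains every $\lambda\in\cP_L$ which has a subpartition of length $sp$ in $\cC_s$, and it is contained in $\{\lambda:m_s(\lambda)\geq sp\}$. These two sets are equal by Lemma \ref{greene}(b), since $\cC_s$ is closed under deleting parts.
\end{proof}

\section{ANALYTIC FORM OF THE FINITE IDENTITIES}\label{sec-anal}

For integers $P$ and $n\geq0$, let $\binom{P+n}{n}_q$ be the generating polynomial of the multisets of $n$ integers from $[0,P]$. For $P\geq0$ it is the usual $q$-binomial coefficient. For $P<0$ it is $1$ if $n=0$ and $0$ otherwise.

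\begin{cor}
For $r\geq2$, $1\leq i\leq r$ and $L\geq1$, the polynomial $\sum_{\lambda\in\cC^L_{r,i}}z^{\ell(\lambda)}q^{|\lambda|}$ is equal to
$$\sum_{N_1\geq\cdots\geq N_{r-1}\geq0}z^{N_1+\cdots+N_{r-1}}\,q^{N_1^2+\cdots+N_{r-1}^2+N_i+\cdots+N_{r-1}}\prod_{s=1}^{r-1}\binom{R_s+n_s}{n_s}_q,$$
where $N_r=0$, $n_s=N_s-N_{s+1}$ and
$$R_s=sL-2(N_1+\cdots+N_s)-\max(s-i+1,0).$$
\end{cor}

\begin{proof}
By Theorem \ref{thmA} we may sum over $\cB^L_{r,i}$. Apply Lemma \ref{ohara} to the sequence $(f_1,\dots,f_{L-1})$ of length $L-1$, and write $N$ for $c$. By part (b) of that lemma, $f_1\leq i-1$ means that the entries of $\tau^s$ are at least $s-i+1$. Part (a) then gives the formula.
\end{proof}

For $z=1$ this is the multisum found by Warnaar \cite{W} for $\cB^L_{r,i}$. By Theorem \ref{Gordon}, it tends to $\prod(1-q^n)^{-1}$ as $L\to\infty$, the product being over $n\not\equiv0,\pm i$ modulo $2r+1$.

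\begin{rem}
For $e=0$, Proposition \ref{Psi} interprets each term separately:
$$\sum_{\lambda\in\cX_L(c)}q^{|\lambda|}=q^{c_1^2+c_2^2+\cdots}\prod_{s\geq1}\binom{P_s+c_s-c_{s+1}}{c_s-c_{s+1}}_q.$$
Summing over $|c|=m$ gives the KOH expansion of $\binom{L-2+m}{m}_q$, which D.~Zeilberger \cite{Z} extracted from O'Hara's construction. So the sets $\cX_L(c)$ realize this expansion by a bounded analogue of the Durfee dissection.
\end{rem}

\begin{rem}
Warnaar's polynomials have one more parameter $i'$, which requires the part $L-1$ to occur fewer than $i'$ times. On the algebraic side this amounts to adding $x_{L-1}^{i'}$ to $I^L_{r,i}$. Our results cover $i'=r$, and also $i'=1$ after replacing $L$ by $L-1$. We have not determined the lexicographic leading ideal for general $i'$.
\end{rem}

\end{document}
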